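\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\sh}{\mathbf{a}}
\newcommand{\om}{\omega}
\newcommand{\at}[1]{|_{#1}}

\title{Double-negation toposes, definable closure and model-theoretic stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\K$ be a class of structures closed under unions of chains, and let $\K_\lambda$ be its category of structures of size at most $\lambda$.
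Kihara proved that Galois $\lambda$-stability of $\K$ is equivalent to choice for $\lambda^+$-indexed families, and to choice for all set-indexed families, in the topos ${\rm Sh}(\K_\lambda^{\rm op},\neg\neg)$, provided that $\K_\lambda$ has amalgamation and the site is subcanonical.
In this article we study what happens without these two hypotheses.

Subcanonicity can always be dropped, once one adds to the choice principles that $\lambda^+$ does not embed in the generic structure.
Under amalgamation we compute the whole choice spectrum from Galois $1$-types; for abstract elementary classes, choice can fail first at any regular cardinal in $(\lambda,2^\lambda]$.
For $\lambda=\aleph_0$ amalgamation can be dropped as well, with stability suitably defined, and weak amalgamation becomes a consequence.
For arbitrary $\lambda$ the equivalence holds without amalgamation for families of subsets of the generic structure, and we show that it fails for general families whenever $\lambda^{\aleph_0}=\lambda$.
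\end{abstract}

\maketitle

\section{Introduction}

A class $\K$ of structures and an infinite cardinal $\lambda$ determine a Boolean topos
\[\E_\lambda(\K)={\rm Sh}(\K_\lambda^{\rm op},\neg\neg),\]
where $\K_\lambda$ is the category of structures in $\K$ of size at most $\lambda$ and their embeddings.
When $\K_\lambda$ has the amalgamation property (AP), this is an atomic topos of the kind that Caramello \cite{Car14} related to Fra\"iss\'e theory.
Write $\AC_\kappa$ for the axiom of choice for $\kappa$-indexed families in $\E_\lambda(\K)$.
Building on a cone criterion of Mejak \cite{Mej19}, Kihara \cite[Theorem 5.6]{Kih26} recently proved that
\[
\text{$\K$ is Galois $\lambda$-stable}\iff\AC_{\lambda^+}\iff\text{$\AC_\kappa$ for all $\kappa$},
\]
provided that $\K_\lambda$ is coherent, is closed under unions of chains (the $\lambda$-TV), has the AP, and gives a subcanonical site.
The first two hypotheses hold in every abstract elementary class (AEC) with L\"owenheim--Skolem number at most $\lambda$. The last two need not.

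In this article we keep only the $\lambda$-TV.
Two notions enter.
The \emph{generic structure} $U$ is the sheafification of the underlying-set functor; that $\lambda^+$ does not embed in $U$ means that definable closures are small.
\emph{Dense $\lambda$-stability} (Definition \ref{def:stable}) makes sense without amalgamation, and under the AP it is exactly Galois $\lambda$-stability.
For a class $\K$ with the $\lambda$-TV, our results are the following.
\begin{itemize}
\item Theorem \ref{thm:main}: Suppose that $\K_\lambda$ has the AP, or that $\lambda=\aleph_0$. Then $\K$ is densely $\lambda$-stable if and only if $\AC_{\lambda^+}$ holds and $\lambda^+$ does not embed in $U$. In that case $\AC_\kappa$ holds for all $\kappa$. If choice is restricted to families of subobjects of $U$, the same is true for every $\lambda$, without the AP.
\item Theorem \ref{thm:spectrum}: Under the AP, $\AC_\kappa$ holds if and only if any $\kappa$ Galois types over a structure become definable over a single extension. Here weak colimits of chains can replace the $\lambda$-TV.
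\item Theorem \ref{thm:values}: For AECs with the AP, the possible values of the least $\kappa$ at which $\AC_\kappa$ fails are exactly the regular cardinals in $(\lambda,2^\lambda]$.
\item Corollary \ref{cor:wap}: For $\lambda=\aleph_0$, the equivalent conditions above imply the weak amalgamation property, and they force the topos to be atomic.
\item Theorem \ref{thm:trees}: If $\lambda^{\aleph_0}=\lambda$, there is a densely $\lambda$-stable AEC for which $\AC_\kappa$ fails for some $\kappa$. For $\lambda=2^{\aleph_0}$ already $\AC_{\lambda^+}$ fails.
\end{itemize}

Thus neither the clause on $U$ nor the alternative ``AP or $\lambda=\aleph_0$'' can simply be deleted.
Table \ref{table} lists the examples that show this.
We do not know whether the AP can be dropped for uncountable $\lambda$ with $\lambda^{\aleph_0}>\lambda$.

\begin{table}[t]\centering\small
\begin{tabular}{c|ccccc}
Class $\K$ & $\lambda$ & AP & Densely & $\lambda^+$ embeds & First failure\\
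of structures & & & $\lambda$-stable & in $U$ & of choice\\ \hline
Dense orders, end extensions & $\aleph_0$ & no & yes & no & none\\
Subsets of $\lambda^+$ & any & yes & no & yes & none\\
Towers of height $\theta$ & any & yes & no & yes & $\theta$\\
Coloured trees & $2^{\aleph_0}$ & no & yes & no & $\lambda^+$\\[0.5em]
\end{tabular}
\caption{\small The examples of Section \ref{sec:examples}; $\theta$ is a regular cardinal in $(\lambda,2^\lambda]$.}\label{table}
\end{table}

Several of our tools have precedents.
The chain constructions in Sections \ref{sec:AP} and \ref{sec:absorb} are modelled on Shelah's proof that stability gives universal extensions under the AP \cite[II.1.16]{She09}, which has been adapted to categories in \cite{LiRo15,Kih26}.
Studying types without amalgamation by forcing with small models also goes back to Shelah \cite[Chapter I]{She09}.
For permutation models, Zapletal \cite{Zap} characterized well-ordered choice by cofinal orbits and isolated the role of definable closure.
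The weak amalgamation property is due to Ivanov \cite{Iva99} and Kechris and Rosendal \cite{KeRo07}; see \cite{Kub,DiL} for its categorical theory.
The main new step is Lemma \ref{lem:isolated}, which produces isolated types in the absence of amalgamation.

\section{Double-negation topos}

\subsection{Classes of structures}

We use the framework of \cite[Section 4]{Kih26}.

\begin{definition}
A {\bf structure-class} is a category $\K$ with a faithful functor $|-|\colon\K\to{\bf Set}$ such that every morphism is injective, every bijective morphism is an isomorphism, structures can be transported along bijections, and each set carries only a set of structures.
\end{definition}

Fix a structure-class $\K$ and an infinite cardinal $\lambda$.
The category $\K_\lambda$ is essentially small, and we treat it as small.
The words {\bf structure} and {\bf embedding} refer to objects and morphisms of $\K_\lambda$.
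An embedding $f\colon A\to B$ is also called an {\bf extension} of $A$.

\begin{definition}~
\begin{enumerate}
\item An extension $g$ of $A$ lies {\bf above} an extension $f$ of $A$ if $g=kf$ for some $k$. Two extensions of $A$ are {\bf amalgamable} if some extension lies above both. The {\bf AP} says that this is always so.
\item $\K$ satisfies the {\bf $\lambda$-TV} if every nonempty chain of length at most $\lambda$ in $\K_\lambda$ has a colimit whose carrier is the union of the carriers.
\item $\K$ is {\bf coherent} if, for all embeddings $x\colon C\to D$ and $k\colon B\to D$ with $x[C]\subseteq k[B]$, there is an embedding $h$ with $x=kh$.
\end{enumerate}
\end{definition}

An AEC with ${\rm LS}(\K)\leq\lambda$ is a coherent structure-class with the $\lambda$-TV. As usual, ${\rm LS}(\K)$ also bounds the size of the vocabulary.

\subsection{Dense sieves and sheaves}

A {\bf sieve} on $A$ is a set of extensions of $A$ closed under passing to extensions above.
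It is {\bf dense} if it has a member above every extension of $A$.
The dense sieves are the covers of the double-negation topology on $\K_\lambda^{\rm op}$ \cite[VI.1]{SGL}.
Under the AP, they are just the nonempty sieves.

A {\bf partition} of $A$ is a maximal set $W$ of pairwise non-amalgamable extensions of $A$.
The extensions lying above a member of $W$ form a dense sieve, and each lies above exactly one member.
By Zorn's lemma, every dense sieve contains a partition.

\begin{lemma}\label{lem:dist}
Under the $\lambda$-TV, an intersection of at most $\lambda$ dense sieves on $A$ is dense.
\end{lemma}

\begin{proof}
Let $(S_\alpha)_{\alpha<\lambda}$ be dense sieves and $A\to B_0$ an extension.
Build a chain $(B_\alpha)_{\alpha\leq\lambda}$, taking cocones at limit stages, such that the composite $A\to B_{\alpha+1}$ is in $S_\alpha$.
Then $A\to B_\lambda$ is in every $S_\alpha$.
\end{proof}

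For a functor $X\colon\K_\lambda\to{\bf Set}$, an element $x\in X(A)$ and $f\colon A\to B$, we write $x\at f$ for $X(f)(x)$.
The functor $X$ is a {\bf sheaf} if, for each dense sieve $S$ on $A$, every family $(x_f)_{f\in S}$ with $x_f\at g=x_{gf}$ comes from a unique element of $X(A)$.
We need the following standard facts \cite[III.5, III.7]{SGL}.
\begin{itemize}
\item A map $X\to Y$ of sheaves is an epimorphism if and only if it is locally surjective: for each $y\in Y(A)$, the $f$ such that $y\at f$ lifts to $X$ form a dense sieve.
\item The sheafification functor $\sh$ preserves finite limits and sends locally surjective maps to epimorphisms.
\item If $F$ has injective transition maps, then $F\subseteq\sh F$, and for each $s\in\sh F(A)$ the $f$ with $s\at f\in F$ form a dense sieve.
\end{itemize}
The last fact applies to $\y A={\rm Hom}(A,-)$ and to $|-|$.
We call $U=\sh|-|$ the {\bf generic structure}.

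\subsection{Axioms of choice}

\begin{definition}
Let $\kappa$ be an infinite cardinal.
\begin{enumerate}
\item $\AC_\kappa$ states that in $\E_\lambda(\K)$ every product of $\kappa$ epimorphisms is an epimorphism.
\item $\AC_\kappa(U)$ states that, for every $A$ and all subobjects $X_\alpha\subseteq U\times\sh\y A$ $(\alpha<\kappa)$ with epimorphic projections to $\sh\y A$, the fibre product of the $X_\alpha$ over $\sh\y A$ also has an epimorphic projection.
\end{enumerate}
\end{definition}

Thus $\AC_\kappa(U)$ is choice for $\kappa$-families of nonempty subsets of $U$.
It follows from $\AC_\kappa$, since the fibre product is a pullback of the product.
The description of epimorphisms gives the following at once.

\begin{obs}\label{obs:AC}
If every intersection of $\kappa$ dense sieves on a structure is dense, then $\AC_\kappa$ holds.\qed
\end{obs}

Let $F$ be a set-valued functor on the category of extensions of $A$.
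We call $F$ {\bf inhabited} if the sieve $\{f:F(f)\neq\emptyset\}$ is dense.
For $e\colon A\to B$ and $i\colon B\to D$, an element $z\in F(ie)$ is {\bf $i$-matching} if $z\at u=z\at v$ for all $u,v\colon D\to D'$ with $ui=vi$.
The next lemma replaces the cone criterion \cite[Theorem 3.3]{Kih26}, one direction of which needs subcanonicity.

\begin{lemma}\label{lem:select}
Let $(F_\alpha)_{\alpha<\kappa}$ be inhabited functors on the extensions of $A$, with injective transition maps.
Assume either $\AC_\kappa$, or that $\AC_\kappa(U)$ holds and each $F_\alpha$ is a subfunctor of $(f\colon A\to C)\mapsto|C|$.
Then there is $e\colon A\to B$ such that, for each $\alpha$, the extensions $i$ of $B$ for which $F_\alpha(ie)$ has an $i$-matching element form a dense sieve.
\end{lemma}

\begin{proof}
Put $G_\alpha(C)=\coprod_{f\colon A\to C}F_\alpha(f)$.
This functor has injective transition maps, and $G_\alpha\to\y A$ is locally surjective.
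Hence $\sh G_\alpha\to\sh\y A$ is an epimorphism.
In the second case, $\sh G_\alpha$ is a subobject of $U\times\sh\y A$.
So in both cases the fibre product of the $\sh G_\alpha$ projects epimorphically to $\sh\y A$.
Lifting $1_A$ locally, we get $e\colon A\to B$ and elements $s_\alpha\in\sh G_\alpha(B)$ lying over $e$.

For a dense sieve of extensions $i\colon B\to D$, the element $z=s_\alpha\at i$ belongs to $G_\alpha(D)$.
It lies over $ie$, so $z\in F_\alpha(ie)$.
If $ui=vi$, then $z\at u=s_\alpha\at{ui}=s_\alpha\at{vi}=z\at v$.
\end{proof}

\section{Choice versus stability}\label{sec:main}

Throughout this section, $\K$ satisfies the $\lambda$-TV.

\subsection{Types without amalgamation}

\begin{definition}
A {\bf pointed extension} of $A$ is a pair $(f,b)$ with $f\colon A\to B$ and $b\in B$. Let $P(A)$ be the set of these.
\begin{enumerate}
\item The {\bf refinements} of $(f,b)$ are the pairs $(gf,g(b))$. Two pointed extensions are {\bf compatible} if they have a common refinement. An {\bf antichain} is a set of pairwise incompatible pointed extensions.
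\item $(f,b)$ is {\bf definable} if $u(b)=v(b)$ whenever $uf=vf$.
\item A set $X\subseteq P(A)$ is {\bf open} if it is closed under refinement. An open set is {\bf inhabited} if the sieve $\{f:(f,b)\in X\text{ for some }b\}$ is dense.
\end{enumerate}
\end{definition}

Refinements of a definable pointed extension are definable.
Under the AP, compatibility is an equivalence relation whose classes are the {\bf Galois types} over $A$, and $\K$ is {\bf Galois $\lambda$-stable} if there are at most $\lambda$ of them over each $A$.

\begin{definition}\label{def:stable}
An antichain $X\subseteq P(A)$ is {\bf thin} if there is an extension $f$ of $A$ such that $g$ is amalgamable with $f$ for at most $\lambda$ members $(g,c)$ of $X$.
The class $\K$ is {\bf densely $\lambda$-stable} if every antichain over every structure is thin.
\end{definition}

Under the AP, thin just means of size at most $\lambda$, so dense $\lambda$-stability is Galois $\lambda$-stability.

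\begin{definition}
We say that {\bf $\lambda^+$ embeds in $U$} if there are a structure $A$ and elements $s_\alpha\in U(A)$ $(\alpha<\lambda^+)$ such that $s_\alpha\at f\neq s_\beta\at f$ for all $\alpha\neq\beta$ and all extensions $f$ of $A$.
\end{definition}

In other words, the existence of an injection from the constant sheaf $\lambda^+$ to $U$ has nonzero truth value.

\begin{theorem}\label{thm:main}
Let $\lambda$ be an infinite cardinal and $\K$ a structure-class with the $\lambda$-TV. The following are equivalent.
\begin{enumerate}
\item $\K$ is densely $\lambda$-stable.
\item $\lambda^+$ does not embed in $U$, and $\AC_{\lambda^+}(U)$ holds.
\item $\lambda^+$ does not embed in $U$, and $\AC_\kappa(U)$ holds for all $\kappa$.
\end{enumerate}
If $\K_\lambda$ has the AP, or if $\lambda=\aleph_0$, they are also equivalent to each of the following.
\begin{enumerate}\setcounter{enumi}{3}
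\item $\lambda^+$ does not embed in $U$, and $\AC_{\lambda^+}$ holds.
\item $\lambda^+$ does not embed in $U$, and $\AC_\kappa$ holds for all $\kappa$.
\end{enumerate}
\end{theorem}

The implications (5)$\Rightarrow$(4)$\Rightarrow$(2) and (3)$\Rightarrow$(2) are trivial.
We prove (2)$\Rightarrow$(1)$\Rightarrow$(3) in this section.
The implication (1)$\Rightarrow$(5) is completed in Section \ref{sec:AP} under the AP, and in Section \ref{sec:absorb} for $\lambda=\aleph_0$.

\begin{remark}
Suppose that the AP holds and the site is subcanonical.
Then an $i$-matching embedding factors through $i$.
So under $\AC_{\lambda^+}$, Lemma \ref{lem:select} gives a cocone for any $\lambda^+$ extensions of $A$, and there cannot be $\lambda^+$ types over $A$; this is the argument of \cite[Theorem 5.7]{Kih26}.
In that case the clause on $U$ in (4) and (5) is redundant, and the equivalence of (1), (4) and (5) is Kihara's theorem.
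\end{remark}

\subsection{From choice to stability}

We first compare antichains with families of disjoint open sets.

\begin{lemma}\label{lem:fat}
If an antichain $X\subseteq P(A)$ is not thin, there are pairwise disjoint inhabited open sets $X_\alpha\subseteq P(A)$ for $\alpha<\lambda^+$.
If the members of $X$ are definable, we can arrange that for each $\alpha$ and $g$ there is at most one $c$ with $(g,c)\in X_\alpha$.
\end{lemma}

\begin{proof}
By recursion on $\alpha<\lambda^+$, we choose a partition $W_\alpha$ of $A$ and, for each $w\in W_\alpha$, a member $p^\alpha_w$ of $X$, such that:
\begin{enumerate}
\item[(i)] $w$ lies above the first component of $p^\alpha_w$;
\item[(ii)] for each $\beta<\alpha$, $w$ lies above some $w'\in W_\beta$ with $p^\beta_{w'}\neq p^\alpha_w$.
\end{enumerate}
It suffices to see that the $w$ for which some member of $X$ satisfies (i) and (ii) form a dense sieve.
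By Lemma \ref{lem:dist}, above any given extension there is an $f$ that lies above a member $w_\beta$ of $W_\beta$ for every $\beta<\alpha$.
As $X$ is not thin, $f$ is amalgamable with the first component of some member of $X$ different from all the $p^\beta_{w_\beta}$.
Any amalgam is as required.

Let $X_\alpha$ consist of the pairs $(g,c)$ such that $g$ lies above some $w\in W_\alpha$ and $(g,c)$ refines $p^\alpha_w$.
This set is open, and it is inhabited by (i).
By (ii), a member of $X_\alpha\cap X_\beta$ with $\beta<\alpha$ would refine two distinct members of $X$, which is impossible.
Finally, $g$ determines $w$, and if $p^\alpha_w$ is definable then it has at most one refinement with first component $g$.
\end{proof}

\begin{lemma}\label{lem:thin}
Let $(Z_\xi)_\xi$ be pairwise disjoint open subsets of $P(A)$ such that every antichain contained in $\bigcup_\xi Z_\xi$ is thin.
Then there is an extension $f$ of $A$ such that, for all but at most $\lambda$ indices $\xi$, no $(g,c)\in Z_\xi$ has $g$ above $f$.
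In particular, at most $\lambda$ of the $Z_\xi$ are inhabited.
\end{lemma}

\begin{proof}
Choose a maximal antichain $Y_\xi\subseteq Z_\xi$.
Since the $Z_\xi$ are open and disjoint, $\bigcup_\xi Y_\xi$ is an antichain; let $f$ witness that it is thin.
If $(g,c)\in Z_\xi$ and $g$ lies above $f$, then $(g,c)$ is compatible with a member of $Y_\xi$, whose first component is therefore amalgamable with $f$.
\end{proof}

\begin{prop}\label{prop:dcl}
The following are equivalent.
\begin{enumerate}
\item Every antichain of definable pointed extensions is thin.
\item Over no structure are there $\lambda^+$ pairwise disjoint inhabited open sets of definable pointed extensions.
\item $\lambda^+$ does not embed in $U$.
\end{enumerate}
In particular, if $\K$ is densely $\lambda$-stable, then $\lambda^+$ does not embed in $U$.
\end{prop}

\begin{proof}
(1)$\Rightarrow$(2) follows from Lemma \ref{lem:thin}.

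(2)$\Rightarrow$(3):
If $(s_\alpha)_{\alpha<\lambda^+}$ embeds $\lambda^+$ in $U$ over $A$, then the sets $\{(f,c)\in P(A):s_\alpha\at f=c\}$ are pairwise disjoint, open and inhabited.
Their members are definable, because $u(c)=s_\alpha\at{uf}$.

(3)$\Rightarrow$(1):
Apply Lemma \ref{lem:fat} to an antichain of definable pointed extensions of $A$ that is not thin.
Each $X_\alpha$ is a compatible family of elements indexed by a dense sieve $S_\alpha$, so it defines $s_\alpha\in U(A)$.
Suppose that $s_\alpha\at f=s_\beta\at f$, and take $g\in S_\alpha\cap S_\beta$ above $f$.
Then some $(g,c)$ lies in $X_\alpha\cap X_\beta$, so $\alpha=\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, (2)$\Rightarrow$(1)]
Suppose that $\AC_{\lambda^+}(U)$ holds and that some antichain over $A$ is not thin.
Take $(X_\alpha)_{\alpha<\lambda^+}$ from Lemma \ref{lem:fat}, and apply Lemma \ref{lem:select} to $F_\alpha(f)=\{c:(f,c)\in X_\alpha\}$.
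We obtain $e\colon A\to B$ such that each of the open sets
\[Y_\alpha=\{(i,d)\in P(B):(i,d)\text{ is definable and }(ie,d)\in X_\alpha\}\]
is inhabited.
They are pairwise disjoint, so $\lambda^+$ embeds in $U$ by Proposition \ref{prop:dcl}.
\end{proof}

\subsection{Saturating extensions}

Let $p\in P(A)$, $f\colon A\to C$ and $c\in C$.
We say that $c$ {\bf realizes} $p$ (along $f$) if $(f,c)$ refines $p$, and that $c$ {\bf omits} $p$ if $(f,c)$ is incompatible with $p$.
In either case $c$ {\bf decides} $p$.
Both properties persist in extensions of $C$, and if $c$ does not omit $p$, then its image realizes $p$ in some extension.
So the extensions of $C$ in which the image of $c$ decides $p$ form a dense sieve.

\begin{lemma}\label{lem:realize}
If $X\subseteq P(A)$ is a thin antichain, there is $f\colon A\to B$ such that every member of $X$ that is realized in an extension of $B$ is realized in $B$.
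\end{lemma}

\begin{proof}
Above an extension witnessing thinness, at most $\lambda$ members $p$ of $X$ are ever realized.
For each of them, the $f\colon A\to B$ such that $p$ is realized in $B$ or in no extension of $B$ form a dense sieve.
Apply Lemma \ref{lem:dist}.
\end{proof}

\begin{definition}~
\begin{enumerate}
\item A pointed extension $p\in P(A)$ is {\bf isolated} if, whenever $c$ and $c'$ realize $p$ along the same extension of $A$, no $q\in P(A)$ is realized by $c$ and omitted by $c'$.
\item An extension $f\colon A\to B$ is {\bf saturating} if, whenever $g\colon B\to C$ and $q\in P(A)$ is realized along $gf$, there are $k\colon C\to D$ and $b\in B$ such that $kg(b)$ realizes $q$ along $kgf$.
\end{enumerate}
\end{definition}

Under the AP, every pointed extension is isolated.
In general we obtain isolated ones by applying stability over a larger structure.

\begin{lemma}\label{lem:isolated}
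If $\K$ is densely $\lambda$-stable, then every pointed extension has an isolated refinement.
\end{lemma}

\begin{proof}
Let $(f\colon A\to B,b)$ be given, and well-order $P(A)$ as $(q_\xi)_\xi$.
Say that $(g,c)\in P(B)$ \emph{splits at $\xi$} if, along $gf$, one of $c$ and $g(b)$ realizes $q_\xi$ and the other omits it.
Let $Z_\xi$ consist of the members of $P(B)$ that split at $\xi$ and have no refinement splitting at any $\eta<\xi$.
The sets $Z_\xi$ are open and pairwise disjoint.
A member of $P(B)$ that splits somewhere has a refinement in some $Z_\xi$: take the least $\xi$ at which one of its refinements splits.

By Lemma \ref{lem:thin}, there are $g_0\colon B\to B'$ and a set $J$ of size at most $\lambda$ such that $\xi\in J$ whenever $(g,c)\in Z_\xi$ with $g$ above $g_0$.
By Lemma \ref{lem:dist}, we may assume that $g_0(b)$ decides $q_\xi$ for all $\xi\in J$.
We claim that $p=(g_0f,g_0(b))$ is isolated.

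Suppose that $c$ and $c'$ realize $p$ along $h\colon A\to C$, and that some $q_\eta$ is realized by $c$ and omitted by $c'$.
Choose $k\colon B'\to C$ with $kg_0f=h$ and $kg_0(b)=c$.
Then $(kg_0,c')$ splits at $\eta$, so some refinement $(lkg_0,l(c'))$ lies in $Z_\xi$ for some $\xi$, and $\xi\in J$.
Thus one of $l(c)$ and $l(c')$ realizes $q_\xi$ and the other omits it.
But both realize $p$, and $p$ either refines $q_\xi$ or is incompatible with it.
This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:saturating}
If $\K$ is densely $\lambda$-stable, then every structure has a saturating extension.
\end{lemma}

\begin{proof}
Let $X$ be maximal among antichains of isolated pointed extensions of $A$, and take $f\colon A\to B$ from Lemma \ref{lem:realize}.
Suppose that $c$ realizes $q$ along $gf$, where $g\colon B\to C$.
By Lemma \ref{lem:isolated} and maximality, after extending $C$ we may assume that $c$ realizes some $p\in X$.
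Then $p$ is realized by some $b\in B$.
Since $p$ is isolated, $g(b)$ does not omit $q$, so its image realizes $q$ in an extension of $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, (1)$\Rightarrow$(3)]
By Proposition \ref{prop:dcl}, only $\AC_\kappa(U)$ has to be shown.
Let $X_\alpha\subseteq U\times\sh\y A$ have epimorphic projections.
The set $X_\alpha^\circ$ of all $(f\colon A\to C,c)$ with $(c,f)\in X_\alpha(C)$ is open and inhabited.
Elements of $\sh\y A$ are locally embeddings $f\colon A\to A'$.
So it suffices to find, for each such $f$, an extension $e\colon A'\to B$ such that $ef$ lifts to every $X_\alpha(B)$.

Take $e$ saturating, and fix $\alpha$.
Let $S$ be the sieve of all extensions $g$ of $B$ such that $(gef,g(b))\in X_\alpha^\circ$ for some $b\in B$.
Above any extension of $B$ there is $g$ with $(gef,c)\in X_\alpha^\circ$ for some $c$.
Applying saturation to $q=(ge,c)$, we find a member of $S$ above $g$.
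So $S$ is dense.
Choose a partition $W\subseteq S$ and a witness $b_w\in B$ for each $w\in W$.
The elements $(g(b_w),gef)$ of $X_\alpha$, for $g$ above $w\in W$, form a compatible family on a dense sieve.
They glue to an element of $X_\alpha(B)$ over $ef$.
\end{proof}

\section{The choice spectrum under amalgamation}\label{sec:AP}

Under the AP we can decide $\AC_\kappa$ for every $\kappa$, with no assumption on definable closures.
A {\bf weak colimit} of a chain is a cocone through which every cocone factors, not necessarily uniquely. Its carrier need not be the union.

\begin{definition}
A Galois type over $A$ {\bf becomes definable} over $e\colon A\to B$ if it is the type of $(ie,d)$ for some definable $(i,d)\in P(B)$.
\end{definition}

\begin{theorem}\label{thm:spectrum}
Suppose that $\K_\lambda$ has the AP and weak colimits of nonempty chains of length at most $\lambda$.
For every infinite cardinal $\kappa$, the following are equivalent.
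\begin{enumerate}
\item $\AC_\kappa$ holds.
\item $\AC_\kappa(U)$ holds.
\item For every $A$ and every set of at most $\kappa$ Galois types over $A$, there is an extension of $A$ over which they all become definable.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) has been noted.
For (2)$\Rightarrow$(3), observe that a Galois type is an inhabited open subset of $P(A)$, and apply Lemma \ref{lem:select}.

(3)$\Rightarrow$(1):
Let $\varphi_\alpha\colon X_\alpha\to Y_\alpha$ $(\alpha<\kappa)$ be epimorphisms and let $y_\alpha\in Y_\alpha(A)$.
As nonempty sieves are dense, it suffices to find one extension $e$ of $A$ such that every $y_\alpha\at e$ lifts.
Choose $f_\alpha\colon A\to C_\alpha$ and $z_\alpha\in X_\alpha(C_\alpha)$ with $\varphi_\alpha(z_\alpha)=y_\alpha\at{f_\alpha}$.
If $C_\alpha$ is empty, then $f_\alpha$ is an isomorphism and we may discard $\alpha$.
Enumerate $C_\alpha$ as $(c^\alpha_\xi)_{\xi<\lambda}$, with repetitions allowed.

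We build a chain $(B_\xi)_{\xi\leq\lambda}$ and, for each $\alpha$, a chain $(D^\alpha_\xi)_{\xi\leq\lambda}$ with embeddings $i^\alpha_\xi\colon B_\xi\to D^\alpha_\xi$ commuting with the two chains.
Start with $B_0=A$, $D^\alpha_0=C_\alpha$ and $i^\alpha_0=f_\alpha$.

\medskip\noindent
{\it Successor stage:}
Let $c^\alpha$ be the image of $c^\alpha_\xi$ in $D^\alpha_\xi$.
By (3), there are $e_\xi\colon B_\xi\to B_{\xi+1}$ and definable $(j^\alpha,d^\alpha)\in P(B_{\xi+1})$ such that $(j^\alpha e_\xi,d^\alpha)$ is compatible with $(i^\alpha_\xi,c^\alpha)$ for every $\alpha$.
A common refinement gives embeddings $t\colon D^\alpha_\xi\to D^\alpha_{\xi+1}$ and $k$ with $ti^\alpha_\xi=kj^\alpha e_\xi$ and $t(c^\alpha)=k(d^\alpha)$.
Put $i^\alpha_{\xi+1}=kj^\alpha$.
Then $(i^\alpha_{\xi+1},t(c^\alpha))$ is definable.

\medskip\noindent
{\it Limit stage:}
Let $B_\delta$ and $D^\alpha_\delta$ be weak colimits of the chains built so far.
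The composites $B_\xi\to D^\alpha_\xi\to D^\alpha_\delta$ form a cocone, which factors through some $i^\alpha_\delta\colon B_\delta\to D^\alpha_\delta$.

\medskip\noindent
{\it Verification:}
Let $e\colon A\to B_\lambda$ and $x\colon C_\alpha\to D^\alpha_\lambda$ be the chain maps, and put $i=i^\alpha_\lambda$, so that $ie=xf_\alpha$.
If $ui=vi$, then $u$ and $v$ agree on the image of each $B_{\xi+1}$, hence on $x(c^\alpha_\xi)$; so $ux=vx$.
Therefore $z_\alpha\at{ux}=z_\alpha\at{vx}$ whenever $ui=vi$.
The sheaf condition for the sieve generated by $i$ gives $z\in X_\alpha(B_\lambda)$ with $z\at i=z_\alpha\at x$.
Now $\varphi_\alpha(z)\at i=y_\alpha\at{ie}$, and thus $\varphi_\alpha(z)=y_\alpha\at e$.
\end{proof}

\begin{cor}\label{cor:stable}
Under the hypotheses of Theorem \ref{thm:spectrum}, $\AC_\lambda$ holds.
If $\K$ is Galois $\lambda$-stable, then $\AC_\kappa$ holds for all $\kappa$.
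\end{cor}

\begin{proof}
By successive amalgamation, any $\lambda$ types over $A$ are realized in a single extension $B$.
Every $(1_B,b)$ is definable.
\end{proof}

With Proposition \ref{prop:dcl}, this proves Theorem \ref{thm:main} (1)$\Rightarrow$(5) under the AP.

Let $\theta_\lambda(\K)$ be the least $\kappa$ for which $\AC_\kappa$ fails, or $\infty$ if there is none.
In the setting of \cite[Theorem 5.6]{Kih26} its only values are $\lambda^+$ and $\infty$.

\begin{theorem}\label{thm:values}
Let $\K$ range over the AECs such that ${\rm LS}(\K)\leq\lambda$ and $\K_\lambda$ has the AP.
Then the values of $\theta_\lambda(\K)$ are exactly $\infty$ and the regular cardinals $\theta$ with $\lambda<\theta\leq2^\lambda$.

Consequently, $\AC_{\lambda^+}$ implies choice for all set-indexed families in all such classes if and only if $2^\lambda=\lambda^+$.
\end{theorem}

\begin{proof}
Suppose that $\theta=\theta_\lambda(\K)\neq\infty$.
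Then $\theta>\lambda$ by Corollary \ref{cor:stable}.
There are at most $2^\lambda$ Galois types over a structure, so $\theta\leq2^\lambda$ by Theorem \ref{thm:spectrum}.
If $\theta$ were singular, a product of $\theta$ epimorphisms would be a product of fewer than $\theta$ products of fewer than $\theta$ epimorphisms, hence an epimorphism.
All the listed values occur, by Example \ref{exa:rigid} and Proposition \ref{prop:tower}.
\end{proof}

\section{Absorbing extensions}\label{sec:absorb}

In this section $\K$ satisfies the $\lambda$-TV, and the AP is not assumed.
The role of universal extensions is taken over by the following notion, a one-step form of the condition defining weak Fra\"iss\'e sequences in \cite{Kub}.

\begin{definition}
An extension $f\colon A\to B$ is {\bf absorbing} if for every $g\colon B\to C$ there is $h\colon C\to B$ with $hgf=f$.
\end{definition}

Recall that $\K_\lambda$ has the {\bf weak amalgamation property} if every $A$ has an extension $f$ such that any two extensions of $A$ above $f$ are amalgamable.
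A Grothendieck topos is {\bf atomic} if every object is a coproduct of atoms.

\begin{lemma}\label{lem:absorb}
Suppose that every structure has an absorbing extension.
Then $\K$ is densely $\lambda$-stable, $\AC_\kappa$ holds for all $\kappa$, $\K_\lambda$ has the weak amalgamation property, and $\E_\lambda(\K)$ is atomic.
\end{lemma}

\begin{proof}
Let $f\colon A\to B$ be absorbing.
Then $f$ lies above every extension that is amalgamable with it.
This gives weak amalgamation.
It also shows that a pointed extension whose first component is amalgamable with $f$ has a refinement $(f,b)$ with $b\in B$.
Distinct members of an antichain give distinct $b$, so $f$ witnesses that every antichain over $A$ is thin.

Next, $f$ belongs to every dense sieve on $A$.
Above any $k\colon A\to A'$ there is an absorbing extension of $A$, namely $f'k$ with $f'$ absorbing over $A'$.
So every intersection of dense sieves is dense, and Observation \ref{obs:AC} applies.

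Finally, subobjects of $\sh\y A$ correspond to closed sieves on $A$.
The closure of the sieve generated by $f$ is an atom, since each of its nonempty subsieves contains $f$.
Every nonempty sieve contains an absorbing extension, so $\sh\y A$ is a union of atoms.
Hence every object is a union of atoms, and distinct atoms are disjoint.
\end{proof}

\subsection{Countable structures}

\begin{theorem}\label{thm:countable}
Let $\lambda=\aleph_0$.
If $\K$ is densely $\aleph_0$-stable, then every structure has an absorbing extension.
\end{theorem}

\begin{proof}
Starting from $A_0$, use Lemma \ref{lem:saturating} to choose saturating extensions $a_n\colon A_n\to A_{n+1}$.
Let $A_\om$ be the colimit, with maps $j_n\colon A_n\to A_\om$.
We show that $j_0$ is absorbing.
Let $g\colon A_\om\to C$ be given; we may assume that $C\neq\emptyset$.

We construct embeddings $e_n\colon A_\om\to C_n$ and $t_n\colon C_n\to C_{n+1}$ and elements $c_n\in C_n$, starting with $C_0=C$ and $e_0=g$, such that
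\[
t_ne_nj_n=e_{n+1}j_n\qquad\text{and}\qquad t_n(c_n)\in e_{n+1}j_{n+1}[A_{n+1}].
\]
As the $C_m$ are countable, a bookkeeping device lets us choose the $c_n$ so that every element of every $C_m$ is sent to some $c_n$, $n\geq m$, by the maps $t_m,\dots,t_{n-1}$.

Given $e_n$ and $c_n$, consider $q=(e_nj_n,c_n)\in P(A_n)$.
It is realized along $e_nj_{n+1}a_n$.
Since $a_n$ is saturating, there are $k\colon C_n\to C_{n+1}$ and $b\in A_{n+1}$ such that $ke_nj_{n+1}(b)$ realizes $q$ along $ke_nj_n$.
This means that some $t_n\colon C_n\to C_{n+1}$ satisfies $t_ne_nj_n=ke_nj_n$ and $t_n(c_n)=ke_nj_{n+1}(b)$.
Put $e_{n+1}=ke_n$.

Let $C_\om$ be the colimit of the chain $(t_n)$, with maps $t_{n\om}\colon C_n\to C_\om$.
The maps $t_{n\om}e_nj_n$ form a cocone on the chain $(a_n)$, so they induce $d\colon A_\om\to C_\om$.
The image of $d$ contains every $t_{n\om}(c_n)$, and these exhaust $C_\om$.
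Thus $d$ is bijective, hence an isomorphism.
For $h=d^{-1}t_{0\om}$ we get $hgj_0=d^{-1}dj_0=j_0$.
\end{proof}

Together with Lemma \ref{lem:absorb} and Proposition \ref{prop:dcl}, this completes the proof of Theorem \ref{thm:main}.
It also gives the following.

\begin{cor}\label{cor:wap}
Let $\lambda=\aleph_0$.
If $\AC_{\aleph_1}$ holds and $\aleph_1$ does not embed in $U$, then $\K_{\aleph_0}$ has the weak amalgamation property and $\E_{\aleph_0}(\K)$ is atomic.\qed
\end{cor}

\subsection{Arbitrary cardinals}

For coherent classes, absorbing extensions characterize condition (5) of Theorem \ref{thm:main} at every $\lambda$.
Compare \cite[Theorem 5.10]{Kih26} and the criterion of cofinal orbits in \cite{Zap}.

\begin{prop}
If $\K$ is coherent, the following are equivalent.
\begin{enumerate}
\item Every structure has an absorbing extension.
\item $\lambda^+$ does not embed in $U$, and $\AC_\kappa$ holds for all $\kappa$.
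\end{enumerate}
\end{prop}

\begin{proof}
(1)$\Rightarrow$(2) follows from Lemma \ref{lem:absorb} and Proposition \ref{prop:dcl}.

(2)$\Rightarrow$(1):
Fix $A$.
For extensions $q$ and $g$ of $A$, let $F_q(g)$ be the set of embeddings $x$ with $xq=g$ if $g$ and $q$ are amalgamable, and $\{\ast\}$ otherwise.
Each $F_q$ is an inhabited functor with injective transition maps.
Take $e\colon A\to B$ from Lemma \ref{lem:select} for the family of all $F_q$.

Let $X$ be maximal among antichains of definable pointed extensions of $B$.
It is thin by Proposition \ref{prop:dcl}; take $j\colon B\to B'$ from Lemma \ref{lem:realize}.
We claim that if $k\colon B'\to D$ and $(kj,d)$ is definable, then $d\in k[B']$.
Indeed, after extending $D$, the element $d$ realizes some $p\in X$, and so does $k(b)$ for some $b\in B'$.
As $p$ is definable, $d=k(b)$.

Now let $g\colon B'\to C$, and put $q=gje$.
By the choice of $e$, there is $k\colon C\to D$ such that $F_q(kq)$ has a $kgj$-matching element.
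This is an embedding $x\colon C\to D$ with $xq=kq$.
By the claim, $x[C]\subseteq kg[B']$, so $x=kgh$ for some $h\colon C\to B'$.
Cancelling $kg$ in $xq=kq$ gives $hgje=je$.
Thus $je$ is absorbing.
\end{proof}

\section{Concrete examples}\label{sec:examples}

\subsection{Choice without amalgamation bases}

\begin{example}
Let $\K$ be the class of countable dense linear orders without endpoints, with embeddings onto initial segments.
It satisfies the $\aleph_0$-TV.
For every $A$, the extensions $A+\mathbb{Q}$ and $A+1+\mathbb{Q}$ are not amalgamable.
So no cofinal full subcategory has the AP.
However, $A\to A+\mathbb{Q}$ is absorbing: if $C$ extends $A+\mathbb{Q}$, then $C\setminus A\simeq\mathbb{Q}$ by Cantor's theorem.
By Lemma \ref{lem:absorb}, all the conditions of Theorem \ref{thm:main} hold.
In particular, Corollary \ref{cor:wap} cannot be improved to give amalgamation bases.
\end{example}

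\subsection{Large definable closures}

\begin{example}\label{exa:rigid}
Consider sets whose points carry distinct labels from $\lambda^+$, with label-preserving maps.
Coding the labels by $\lambda$ unary predicates, we get an AEC with the AP and ${\rm LS}(\K)\leq\lambda$.
There are $\lambda^+$ Galois types over every structure, and every pointed extension is definable.
By Theorem \ref{thm:spectrum}, $\AC_\kappa$ holds for all $\kappa$, although $\K$ is not Galois $\lambda$-stable.
\end{example}

The next example imitates the classical permutation models with supports of bounded size \cite[Chapter 8]{Jech}.

\begin{prop}\label{prop:tower}
For every regular $\theta$ with $\lambda<\theta\leq2^\lambda$, there is an AEC $\K$ such that ${\rm LS}(\K)\leq\lambda$, $\K_\lambda$ has the AP, and $\theta_\lambda(\K)=\theta$.
\end{prop}

\begin{proof}
Let $M$ be the set of all functions $x\colon\ell(x)\to\mathbb{Z}/2$, where $\ell(x)<\theta$, whose support has size at most $\lambda$.
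We call $\ell(x)$ the level of $x$.
Let $\Delta(x,y)$ be the sum of $x$ and $y$ on $\min(\ell(x),\ell(y))$.
The triple $(\ell(x),\ell(y),\Delta(x,y))$ takes at most $\theta^\lambda=2^\lambda$ values, so we can code it by $\lambda$ binary relations on $M$.
Translation by a function $\theta\to\mathbb{Z}/2$ with support of size at most $\lambda$ is an automorphism of $M$.
A \emph{tower} is a structure all of whose finite substructures embed in $M$.
With the substructure relation, the towers form an AEC $\K$ with ${\rm LS}(\K)\leq\lambda$.

Every $A\in\K_\lambda$ embeds in $M$.
To see this, for each $\gamma$ below the level of some element of $A$, fix $a_\gamma\in A$ with $\ell(a_\gamma)>\gamma$, and put $\hat a(\gamma)=\Delta(a,a_\gamma)(\gamma)$ for $a\in A$ and $\gamma<\ell(a)$.
The support of $\hat a$ lies in the union of the supports of the $\Delta(a,b)$ for $b\in A$, so $\hat a\in M$.
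Since triples from $A$ embed in $M$, the map $a\mapsto\hat a$ preserves $\Delta$; since pairs do, it is injective.
Moreover, if $a\mapsto\check a$ is another embedding, then $\hat a(\gamma)+\check a(\gamma)$ is the same for all $a$ of level greater than $\gamma$.
So any two embeddings of $A$ in $M$ differ by a translation.
Hence $\K_\lambda$ has the AP.

Let $(i\colon B\to D,d)$ be a pointed extension, with $D\subseteq M$.
If some $b\in B$ has $\ell(b)\geq\ell(d)$, then $(i,d)$ is definable, because a point of $M$ of level $\ell(d)$ is determined by its $\Delta$-value with a given point of level $\ell(b)$.
If instead all levels in $B$ are at most $\beta<\ell(d)$, then $(i,d)$ is not definable: translation by the characteristic function of $\{\beta\}$ fixes $i[B]$ and moves $d$.

Fewer than $\theta$ types over $A$ have levels bounded by some $\beta<\theta$.
They all become definable over an extension containing a point of level $\beta$.
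On the other hand, the levels in any $B\in\K_\lambda$ are bounded below $\theta$.
So $\theta$ types, one of each level, do not all become definable over any $B$.
By Theorem \ref{thm:spectrum}, $\theta_\lambda(\K)=\theta$.
\end{proof}

Here $\lambda^+$ embeds in $U$, since the $2^\lambda$ points of level $\lambda$ have distinct definable types over any one of them.

\subsection{Stability without choice}

\begin{theorem}\label{thm:trees}
Suppose that $\lambda^{\aleph_0}=\lambda$, and let $\mu$ be the least cardinal with $\lambda^\mu>\lambda$.
There is an AEC $\T$ with ${\rm LS}(\T)\leq\lambda$ such that:
\begin{enumerate}
\item $\T$ is densely $\lambda$-stable.
\item $\AC_\kappa$ fails in $\E_\lambda(\T)$ for $\kappa=\lambda^\mu$.
\item If $\mu$ is not strongly inaccessible, for instance if $\lambda=2^{\aleph_0}$, then $\AC_{\lambda^+}$ fails.
\end{enumerate}
\end{theorem}

Note that $\mu$ is regular, $\aleph_0<\mu\leq\lambda$, and $\lambda^{<\mu}=\lambda$.
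Below, limit ordinals are nonzero.
A {\bf coloured tree} is a rooted tree in which every node has height less than $\mu$, a node of limit height is determined by its predecessors, and each node of limit height has a colour in $\lambda$.
Embeddings are colour-preserving isomorphisms onto downward closed subtrees.
The coloured trees form an AEC $\T$ with ${\rm LS}(\T)\leq\lambda$.
A coloured tree is {\bf complete} if every downward closed chain whose order type is a limit ordinal less than $\mu$ is the set of predecessors of a node.

\begin{lemma}\label{lem:complete}
The following hold in $\T_\lambda$.
\begin{enumerate}
\item Every tree embeds in a complete tree.
\item If $A$ is complete and $B,C$ extend $A$ with $B\cap C=A$, then $B\cup C$ is a coloured tree.
\item If $A$ is complete, every antichain in $P(A)$ has size at most $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By induction on heights, embed the tree in the tree of all sequences from $\lambda$ of length less than $\mu$.
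The latter has size $\lambda$; colour its remaining limit nodes arbitrarily.

(2) If $b\in B\setminus A$ and $c\in C\setminus A$ had limit height and the same predecessors, these would lie in $A$.
They would then be the predecessors of a node of $A$, which must equal $b$.

(3) Let $A\subseteq B$ and $b\in B$.
By completeness, there is a greatest $a\in A$ with $a\leq b$.
The tree $A\cup\{x:x\leq b\}$ is complete.
It is determined over $A$ by $a$, the height of $b$, and the colours on the interval $(a,b]$, which leaves $\lambda^{<\mu}=\lambda$ possibilities.
Two pointed extensions with the same data are compatible, by (2) applied over this tree.
\end{proof}

\begin{lemma}\label{lem:joint}
If $\AC_\kappa$ holds in $\E_\lambda(\T)$, then any $\kappa$ trees $C_\alpha\in\T_\lambda$ embed in a single tree in $\T_\lambda$.
\end{lemma}

\begin{proof}
Let $R$ be the one-node tree, which is initial and complete.
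For $f\colon R\to D$, let $F_\alpha(f)$ be the set of embeddings $C_\alpha\to D$.
This functor is inhabited by Lemma \ref{lem:complete} (2).
Take $R\to B$ from Lemma \ref{lem:select}, and $j\colon B\to B'$ with $B'$ complete.
For each $\alpha$ there are $k\colon B'\to D$ and a $kj$-matching embedding $x\colon C_\alpha\to D$.
Amalgamating two copies of $D$ disjointly over $B'$, we get $u,v$ that agree exactly on $k[B']$.
Since $ux=vx$, we have $x[C_\alpha]\subseteq k[B']$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trees}]
(1)
Let $X\subseteq P(A)$ be an antichain, and take $f\colon A\to B$ with $B$ complete.
Each member of $X$ whose first component is amalgamable with $f$ has a refinement $(gf,c)$.
The corresponding pairs $(g,c)$ form an antichain in $P(B)$, so there are at most $\lambda$ of them.

(2)
We use the coding argument behind the weak diamond of Devlin and Shelah \cite{DeSh78}.
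Let $L$ be the set of limit ordinals below $\mu$.
For $r\colon L\to\lambda$, let $C_r$ be the chain of length $\mu$ coloured by $r$.
Suppose that all the $C_r$ embed in one tree $B$, with carrier contained in $\lambda$.
Let $b_r(\alpha)\in B$ be the image of the node of $C_r$ of height $\alpha$.
Define $r_0=r$ and $r_{n+1}(\delta)=b_{r_n}(\delta+\om)$ for $\delta\in L$.

Suppose that $b_{r_n}(\om)=b_{s_n}(\om)$ for all $n$.
We show by induction on $\delta\in L$ that $b_{r_n}(\delta)=b_{s_n}(\delta)$ for all $n$.
The step from $\delta$ to $\delta+\om$ holds because $b_{r_n}(\delta+\om)$ is the colour of $b_{r_{n+1}}(\delta)$.
At a limit point of $L$, the two nodes have the same predecessors.
Reading off the colours for $n=0$, we get $r=s$.
Thus $r\mapsto(b_{r_n}(\om))_{n<\om}$ is injective, and $\lambda^\mu\leq\lambda^{\aleph_0}=\lambda$, a contradiction.
Now apply Lemma \ref{lem:joint}.

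(3)
Let $\sigma$ be the least cardinal with $2^\sigma\geq\mu$.
It is infinite, and by hypothesis $\sigma<\mu$.
As $\mu$ is regular, the tree $S$ of binary sequences of length less than $\sigma$ has size less than $\mu$.
Let $C_r$ be the tree of binary sequences of length at most $\sigma$, with the top level coloured by a function $r$ and all other limit nodes coloured $0$.
It has size $2^\sigma\leq\lambda$, and there are at least $\lambda^\mu>\lambda$ choices of $r$.
An embedding of $C_r$ in a tree $B\in\T_\lambda$ is determined by its restriction to $S$, and this restriction determines $r$.
There are at most $\lambda^{<\mu}=\lambda$ maps $S\to B$, so at most $\lambda$ of the $C_r$ embed in $B$.
By Lemma \ref{lem:joint}, $\AC_{\lambda^+}$ fails.
\end{proof}

\begin{remark}
By Lemma \ref{lem:complete}, the complete trees in $\T_\lambda$ form a Galois $\lambda$-stable class with disjoint amalgamation, in which every chain of length at most $\lambda$ has a cocone.
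They form a cofinal full subcategory, so by the comparison lemma \cite[C2.2.3]{Elephant} they give the same topos.
Hence weak colimits cannot be replaced by mere cocones in Theorem \ref{thm:spectrum} or Corollary \ref{cor:stable}.
\end{remark}

Two questions about classes without the AP remain.
Does (1) imply (5) in Theorem \ref{thm:main} when $\lambda$ is uncountable and $\lambda^{\aleph_0}>\lambda$?
Does (4) imply (5) when $\lambda$ is uncountable?

\begin{thebibliography}{99}

\bibitem{Car14}
O.~Caramello, \emph{Fra\"iss\'e's construction from a topos-theoretic perspective}, Log. Univers. \textbf{8} (2014), 261--281.

\bibitem{DeSh78}
K.~J. Devlin and S.~Shelah, \emph{A weak version of $\diamondsuit$ which follows from $2^{\aleph_0}<2^{\aleph_1}$}, Israel J. Math. \textbf{29} (1978), 239--247.

\bibitem{DiL}
I.~Di~Liberti, \emph{Weak saturation and weak amalgamation property}, arXiv:1708.02738.

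\bibitem{Iva99}
A.~A. Ivanov, \emph{Generic expansions of $\omega$-categorical structures and semantics of generalized quantifiers}, J. Symbolic Logic \textbf{64} (1999), 775--789.

\bibitem{Jech}
T.~Jech, \emph{The Axiom of Choice}, North-Holland, 1973.

\bibitem{Elephant}
P.~T. Johnstone, \emph{Sketches of an Elephant: A Topos Theory Compendium}, vol.~2, Oxford University Press, 2002.

\bibitem{KeRo07}
A.~S. Kechris and C.~Rosendal, \emph{Turbulence, amalgamation, and generic automorphisms of homogeneous structures}, Proc. London Math. Soc. \textbf{94} (2007), 302--350.

\bibitem{Kih26}
T.~Kihara, \emph{Atomic toposes, choice spectra and model-theoretic stability}, arXiv:2609.21111, 2026.

\bibitem{Kub}
W.~Kubi\'s, \emph{Weak Fra\"iss\'e categories}, arXiv:1712.03300.

\bibitem{LiRo15}
M.~Lieberman and J.~Rosick\'y, \emph{Approximations of superstability in concrete accessible categories}, arXiv:1505.06047.

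\bibitem{SGL}
S.~Mac~Lane and I.~Moerdijk, \emph{Sheaves in Geometry and Logic}, Springer, 1992.

\bibitem{Mej19}
S.~Mejak, \emph{Topos models of set-theoretic principles}, Master's thesis, University of Ljubljana, 2019.

\bibitem{She09}
S.~Shelah, \emph{Classification Theory for Abstract Elementary Classes}, College Publications, 2009.

\bibitem{Zap}
J.~Zapletal, \emph{Dynamical ideals and the axiom of choice}, arXiv:2404.10612.

\end{thebibliography}

\end{document}
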